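\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\nwd}{\mathsf{nwd}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\li}{\mathbb{L}(\mathcal{I}^+)}
\newcommand{\lf}{\mathcal{L}_f}
\newcommand{\rs}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\suc}{succ}
\newenvironment{proofclaim}{\noindent\textbf{Proof of the claim.} }{\hfill\rule{0.5em}{0.5em}\medskip}

\title[Cohen reals and Laver forcing with a co-ideal]{A short proof of the Kat\v{e}tov criterion for Cohen reals in Laver forcing with a co-ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

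\begin{document}

\begin{abstract}
Guzm\'an, Nieto-de la Rosa and Ramos-Garc\'ia proved that the Laver forcing of a co-ideal $\id^+$ adds a Cohen real exactly when the nowhere dense ideal is Kat\v{e}tov below the restriction of $\id$ to some positive set. We give a short, self-contained proof. The Kat\v{e}tov hypothesis is used once at each node, with no coordination between nodes, and the only further step is to make the generic real grow fast. The same method yields their characterization of the Laver property.
\end{abstract}

\maketitle

\section{Introduction.}

Several properties of tree forcings can be read off from the position of an ideal in the Kat\v{e}tov order. Throughout, $\id$ is an ideal on $\omega$ which, as usual, is proper and contains the finite sets. The sets outside $\id$ are called \emph{positive} and form the co-ideal $\id^+$. If $X\in\id^+$ and $\mathcal J$ is an ideal on a countable set $P$, then $\mathcal J\leq_K\id\rs X$ means that some $\varphi:X\to P$ satisfies $\varphi^{-1}[A]\in\id$ for all $A\in\mathcal J$. Such a $\varphi$ is a \emph{Kat\v{e}tov function}.

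A \emph{tree} is a set of finite sequences closed under initial segments. A tree $N\subseteq 2^{<\omega}$ is \emph{nowhere dense} if every $s\in2^{<\omega}$ has an extension outside $N$. Finite unions of nowhere dense trees are nowhere dense, and $\nwd$ is the ideal on $2^{<\omega}$ that these trees generate.

For a tree $T\subseteq\omega^{<\omega}$ and $\sigma\in T$, let $\suc_T(\sigma)=\{n:\sigma\cat n\in T\}$, let $T_\sigma$ be the set of nodes of $T$ comparable with $\sigma$, and let $[T]$ be the set of infinite branches. The \emph{Laver forcing} $\li$ consists of the trees $T$ having a node $\stem(T)$, comparable with all nodes of $T$, such that $\suc_T(\sigma)\in\id^+$ whenever $\stem(T)\subseteq\sigma\in T$. It is ordered by inclusion. If only a dense set of nodes is required to have positively many successors, one obtains the Miller forcing $\mathbb{MI}(\id^+)$.

A real $c\in2^\omega$ is \emph{Cohen over $V$} if every dense subset of $2^{<\omega}$ lying in $V$ contains an initial segment of $c$. A forcing \emph{adds a Cohen real} if at least one condition forces that such a real exists. Two earlier results describe when this happens.

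\begin{theorem}[B{\l}aszczyk and Shelah \cite{BS}]\label{BS}
For a nonprincipal ultrafilter $\mathcal U$, the forcing $\mathbb L(\mathcal U)$ adds no Cohen real if and only if $\mathcal U$ is a nowhere dense ultrafilter.
\end{theorem}

\begin{theorem}[Sabok and Zapletal \cite{SZ}]\label{SZ}
$\mathbb{MI}(\id^+)$ adds no Cohen real if and only if $\nwd\not\leq_K\id\rs X$ for every $X\in\id^+$.
\end{theorem}

Guzm\'an, Nieto-de la Rosa and Ramos-Garc\'ia \cite[Theorem 2.1]{GNR} showed that the criterion of Theorem \ref{SZ} is also correct for $\li$. They credit the case of filters to unpublished notes of Brendle, which we have not seen. Our purpose is to give a simpler proof of their theorem, stated below as Theorem \ref{main}.

The difficulty is in showing that no Cohen real is added. The hypothesis provides a nowhere dense set at each node of a condition, but a countable union of nowhere dense sets may be dense. In \cite{GNR} the union is kept nowhere dense by a recursion along an enumeration of the nodes, which maintains eleven conditions. The proof in \cite{BS} works in a \v{C}ech--Stone compactification, with two recursions and the Baire category theorem. The proof in \cite{SZ} builds the tree and a dense open set together, using an auxiliary poset. We do not control the union at all. We use only finite unions, from which a dense set and a condition avoiding it are defined directly.

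Some of the ingredients are known. The easy implication is the concatenation argument of \cite{SZ}. Letting the successor $n$ of a node decide $n$ values of a name, and then applying the Kat\v{e}tov hypothesis, is a step used in \cite{SZ} for independent reals and in \cite{GNR} for the Laver property. Passing over two consecutive intervals at once is a familiar device in work with interval partitions (see \cite{Blass} for that subject). What we add is the observation that, after this step, fast growth of the generic real is enough to finish. None of the cited results is used in the proofs.

Section 2 proves the theorem. Section 3, which is not needed for it, applies the same method to the Laver property.

We write $S\leq_0T$ when $S\leq T$ and the two stems agree. The generic real $\dot r$ is the union of the stems of the conditions in the generic filter $G$. Thus, if $T\in G$, then $r\in[T]$ and $T_{r\rs j}\in G$ for all $j$. We include the usual proof of pure decision.

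\begin{proposition}[Folklore]\label{pure}
If $F$ is a finite set and $T\Vdash\dot a\in\check F$, then some $S\leq_0T$ decides $\dot a$.
\end{proposition}

\begin{proof}
Call a node $\sigma\supseteq\stem(T)$ of $T$ \emph{good} if some $S\leq_0T_\sigma$ decides $\dot a$, and \emph{bad} otherwise. Suppose that $\sigma\cat n$ is good for positively many $n$. Since $F$ is finite, positively many of the witnesses force the same value, and their union shows that $\sigma$ is good. So every bad node has positively many bad successors. If $\stem(T)$ were bad, there would therefore be $R\leq_0T$ in which every node extending the stem is bad. But some extension of $R$ decides $\dot a$, and its stem is good.
\end{proof}

\section{Which co-ideals make Laver forcing add a Cohen real?}

We first apply the Kat\v{e}tov hypothesis at each node separately. In this section the lemma is needed only for $P=2^{<\omega}$, with $\mathcal B$ the family of nowhere dense trees.

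\begin{lemma}\label{nodes}
Let $P\subseteq\omega^{<\omega}$ be a tree with finite levels, and let $\mathcal J$ be an ideal on $P$ generated by a family $\mathcal B$. Assume that $\mathcal J\not\leq_K\id\rs X$ for all $X\in\id^+$. If $T\Vdash\dot x\in[P]$, then there are $R\leq_0T$ and sets $B_\sigma\in\mathcal B$, for $\stem(R)\subseteq\sigma\in R$, such that
\[
R_{\sigma\cat n}\Vdash\dot x\rs n\in B_\sigma\qquad\text{for all }n\in\suc_R(\sigma).
\]
\end{lemma}

\begin{proof}
Consider any $Q\leq T$, with stem $\sigma$. For each $n\in\suc_Q(\sigma)$, Proposition \ref{pure} gives $Q^n\leq_0Q_{\sigma\cat n}$ and $\varphi(n)\in P$ with $Q^n\Vdash\dot x\rs n=\varphi(n)$. As $\varphi$ is not a Kat\v{e}tov function, some member of $\mathcal J$, and hence some $B\in\mathcal B$, has positive preimage. Put $Q^*=\bigcup\{Q^n:\varphi(n)\in B\}$. Then $Q^*\leq_0Q$, and $Q^*_{\sigma\cat n}\Vdash\dot x\rs n\in B$ for all $n\in\suc_{Q^*}(\sigma)$.

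Now do this level by level. Let $\ell=|\stem(T)|$, $T^0=T$ and
\[
T^{k+1}=\bigcup\{(T^k_\sigma)^*:\sigma\in T^k,\ |\sigma|=\ell+k\},
\]
and let $B_\sigma$ be the set $B$ used at $\sigma$. The passage from $T^k$ to $T^{k+1}$ removes no node of length at most $\ell+k$. So a node of length $\ell+k$ in $R=\bigcap_kT^k$ has the same successors in $R$ as in $T^{k+1}$, and $R$ is as required.
\end{proof}

Given $R$ as in the lemma, with stem of length $\ell$, and $m\in\omega$, define
\begin{equation}\label{Fm}
F_m=\{\sigma\in R:|\sigma|\geq\ell\text{ and }\sigma(\ell)<\sigma(\ell+1)<\dots<\sigma(|\sigma|-1)\leq m\}.
\end{equation}
The stem belongs to $F_m$ vacuously. A member of $F_m$ is determined by the set of its values after the stem, so $|F_m|\leq2^{m+1}$.

\begin{theorem}[Guzm\'an, Nieto-de la Rosa and Ramos-Garc\'ia \cite{GNR}]\label{main}
Let $\id$ be any ideal on $\omega$. The forcing $\li$ adds a Cohen real if and only if $\nwd\leq_K\id\rs X$ for some $X\in\id^+$.
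\end{theorem}

\begin{proof}
$(\Leftarrow)$ Let $\varphi:X\to2^{<\omega}$ be a Kat\v{e}tov function. Below the condition $X^{<\omega}$, let $\dot c$ name $\varphi(\dot r(0))\cat\varphi(\dot r(1))\cat\cdots$. Fix a dense open $D\subseteq2^{<\omega}$ and a condition $T\leq X^{<\omega}$ with stem $\sigma$, and let $s=\varphi(\sigma(0))\cat\cdots\cat\varphi(\sigma(|\sigma|-1))$. The set $\{t:s\cat t\notin D\}$ belongs to $\nwd$, so its preimage under $\varphi$ does not cover $\suc_T(\sigma)$. Choose $n\in\suc_T(\sigma)$ with $s\cat\varphi(n)\in D$. Then $T_{\sigma\cat n}\Vdash s\cat\varphi(n)\subseteq\dot c$. Hence $X^{<\omega}$ forces that $\dot c$ has an initial segment in every dense open set of $V$. In particular $\dot c$ is infinite, and it is a Cohen real.

$(\Rightarrow)$ Assume that $\nwd\not\leq_K\id\rs X$ for all $X\in\id^+$, and let $T\Vdash\dot x\in2^\omega$. We find $S\leq_0T$ forcing that $\dot x$ is not Cohen over $V$.

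Take $R\leq_0T$ and nowhere dense trees $B_\sigma$ from Lemma \ref{nodes}, and let $\ell=|\stem(R)|$. Since $F_m$ is finite, the tree $N_m=\bigcup_{\sigma\in F_m}B_\sigma$ is nowhere dense. For each $s\in2^{<\omega}$ choose $s'\supseteq s$ with $s'\notin N_{|s|}$, and write $s''=(s')'$. Define
\begin{align*}
h(m)&=\max\{|s''|:s\in2^{\leq m}\},\\
S&=\{\sigma\in R:\sigma(i+1)>h(\sigma(i))\text{ whenever }\ell\leq i<|\sigma|-1\}.
\end{align*}
Each node of $S$ has lost only finitely many successors, so $S\leq_0R$. The set $\{s'':s\in2^{<\omega}\}$ is dense and lies in $V$, so the following claim completes the proof.

\begin{claim}
$S\Vdash s''\not\subseteq\dot x$ for every $s\in2^{<\omega}$.
\end{claim}

\begin{proofclaim}
Let $r$ and $x$ be the values of $\dot r$ and $\dot x$ under a generic filter containing $S$. By Lemma \ref{nodes}, $x\rs r(j)\in B_{r\rs j}$ for all $j\geq\ell$. Since $h(m)\geq m$, the sequence $r$ is strictly increasing from $\ell$ on. Let $i\geq\ell$ be least with $r(i)>|s|$.

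\emph{Case $r(i)\geq|s'|$.} We have $r\rs i\in F_{|s|}$, so $x\rs r(i)\in N_{|s|}$. This tree omits $s'$, and hence $s'\not\subseteq x$. As $s'\subseteq s''$, also $s''\not\subseteq x$.

\emph{Case $r(i)<|s'|$.} We have $r\rs(i+1)\in F_{|s'|}$, so $x\rs r(i+1)\in N_{|s'|}$. This tree omits $s''$, and $r(i+1)>h(r(i))\geq|s''|$. Hence $s''\not\subseteq x$.
\end{proofclaim}
\end{proof}

\section{What does the method give for the Laver property?}

The Laver property of $\li$ is characterized in \cite[Theorem 3.5]{GNR}; the case of ultrafilters was treated independently by Horvath and \"Ozalp \cite{HO}. We recall the definitions and derive the characterization from Lemma \ref{nodes}.

\begin{definition}
A \emph{$w$-slalom} is a function $Z:\omega\to[\omega]^{<\omega}$ with $|Z(m)|\leq w(m)$ for all $m$. A forcing has the \emph{Laver property} if, whenever $g\in\omega^\omega$ and $p$ forces that $\dot x\in\omega^\omega$ and $\dot x\leq g$, there are $q\leq p$ and a $2^m$-slalom $Z$ such that $q\Vdash\forall m\ \dot x(m)\in Z(m)$.
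\end{definition}

It is standard that $2^m$ may be replaced by any fixed positive function tending to infinity. Indeed, to pass from width $w$ to width $v$, choose $k_0<k_1<\cdots$ with $v(m)\geq w(j)$ for $m\geq k_j$. Decide $\dot x\rs k_0$, and capture the codes of the sequences $\dot x\rs k_{j+1}$ by a $w$-slalom. This leaves at most $w(j)\leq v(m)$ candidates for $\dot x(m)$ when $k_j\leq m<k_{j+1}$.

\begin{definition}[\cite{GNR}]
Let $\mathcal F$ be the set of increasing $f\in\omega^\omega$ with $f(m)\geq m^2$ for all $m$. For $f\in\mathcal F$, let $\mathcal P_f=\{t\in\omega^{<\omega}:\forall m<|t|\ t(m)\leq f(m)\}$. The ideal $\lf$ on $\mathcal P_f$ is generated by the sets
\[
\mathcal C_f(Z)=\{t\in\mathcal P_f:\forall m<|t|\ t(m)\in Z(m)\},
\]
where $Z$ ranges over the $(m+1)$-slaloms.
\end{definition}

\begin{theorem}[Guzm\'an, Nieto-de la Rosa and Ramos-Garc\'ia \cite{GNR}]
$\li$ has the Laver property if and only if $\lf\not\leq_K\id\rs X$ for all $f\in\mathcal F$ and $X\in\id^+$.
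\end{theorem}

\begin{proof}
$(\Leftarrow)$ Let $T\Vdash\dot x\leq f$, where we may assume $f\in\mathcal F$. Lemma \ref{nodes}, applied to $\mathcal P_f$, gives $R\leq_0T$ and sets $B_\sigma=\mathcal C_f(Z_\sigma)$. Let $\ell=|\stem(R)|$, and let $S\leq_0R$ consist of the nodes that are strictly increasing from $\ell$ on. With $F_m$ as in \eqref{Fm}, put $Z(m)=\bigcup_{\sigma\in F_m}Z_\sigma(m)$. This is an $(m+1)2^{m+1}$-slalom.

Work with a generic filter containing $S$. Given $m$, let $i\geq\ell$ be least with $r(i)>m$. Then $r\rs i\in F_m$ and $x\rs r(i)\in\mathcal C_f(Z_{r\rs i})$, so $x(m)\in Z(m)$.

$(\Rightarrow)$ Suppose that $\varphi:X\to\mathcal P_f$ witnesses $\lf\leq_K\id\rs X$. For each $m$, the set $\{n\in X:|\varphi(n)|\leq m\}$ is the preimage of a finite set, so it lies in $\id$. Hence $X^{<\omega}$ forces that $|\varphi(\dot r(i))|>m$ for some $i$. Let $\dot x(m)$ be $\varphi(\dot r(i))(m)$ for the least such $i$. Then $X^{<\omega}\Vdash\dot x\leq f$.

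Fix an $(m+1)$-slalom $Z$ and a condition $T\leq X^{<\omega}$ with stem $\sigma$. Choose $j$ with $|\varphi(\sigma(i))|\leq j$ for all $i<|\sigma|$, and let
\[
A=\{t\in\mathcal P_f:t(m)\in Z(m)\text{ whenever }j\leq m<|t|\}.
\]
The set $A$ is covered by finitely many generators of $\lf$: for each $u\in\mathcal P_f$ of length $j$, take the slalom with value $\{u(m)\}$ for $m<j$ and $Z(m)$ for $m\geq j$. So some $n\in\suc_T(\sigma)$ has $\varphi(n)\notin A$. That is, $\varphi(n)(m)\notin Z(m)$ for some $m$ with $j\leq m<|\varphi(n)|$. Then $T_{\sigma\cat n}\Vdash\dot x(m)=\varphi(n)(m)\notin Z(m)$. Thus no extension of $X^{<\omega}$ forces $\dot x$ into a ground model $(m+1)$-slalom, and the Laver property fails.
\end{proof}

\end{document}
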